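\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title[Vanishing fractional viscosity]{Selection and Optimal Rates for Vanishing Fractional Viscosity in Convex Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing fractional viscosity limit for Hamilton--Jacobi equations with a Tonelli Hamiltonian, in any dimension and for every order $\alpha\in(0,2)$. We prove that the whole family of normalized solutions of the ergodic problem converges, with no assumption on the Aubry or Mather set. The limit is the unique critical subsolution that minimizes the largest mean of its fractional Laplacian over Mather measures. The minimum value is the first-order correction to the ergodic constant. For the Cauchy problem with bounded Lipschitz data, we show that the uniform error is $O(\eps)$. This improves the known bounds $O(\eps^{1/\alpha})$ for $\alpha>1$ and $O(\eps|\log\eps|)$ for $\alpha=1$. We also compute the first-order term at every point, including shock points, and deduce that the rate is optimal. The proofs rest on one-sided estimates of Oleinik type for two comparison profiles and on a scale-invariant bound for their fractional residuals.
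\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Problem setting and main results}

We consider the limit $\eps\downarrow0$ in the ergodic problem
\begin{equation}\label{eq:ergodic}
\eps\Lambda^\alpha u^\eps+H(x,Du^\eps)=c_\eps\quad\text{in }\T^d=\R^d/\Z^d,\qquad u^\eps(0)=0,
\end{equation}
where $\Lambda^\alpha=(-\Delta)^{\alpha/2}$ and $\alpha\in(0,2)$. The Hamiltonian is always of Tonelli type. This means that $H\in C^2(\R^d\times\R^d)$ is $\Z^d$-periodic in $x$, and
\begin{equation}\label{eq:tonelli}
D_p^2H(x,p)\ \text{is positive definite},\qquad
\lim_{|p|\to\infty}\ \inf_x\frac{H(x,p)}{|p|}=\infty .
\end{equation}
Solutions are understood in the viscosity sense. For small $\eps$, exactly one pair $(u^\eps,c_\eps)$ solves \eqref{eq:ergodic}; see Theorem~\ref{thm:existence}. The limit problem
\begin{equation}\label{eq:cell}
H(x,Du)=c\quad\text{in }\T^d
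\end{equation}
is solvable for exactly one constant $c$, but it may have infinitely many solutions with $u(0)=0$. Compactness therefore gives convergence only along subsequences. The \emph{selection problem} asks whether the whole family $u^\eps$ converges, and to which solution.

\smallskip
Let $L(x,\xi)=\sup_p\{p\cdot\xi-H(x,p)\}$ be the Lagrangian. We write $\Sub$ for the set of critical subsolutions, that is, of Lipschitz functions $w$ on $\T^d$ with $H(x,Dw)\le c$ almost everywhere. We write $\Mm$ for the set of Mather measures. These are the probability measures $\mu$ on $\T^d\times\R^d$ that are invariant under the Euler--Lagrange flow and satisfy $\int L\,d\mu=-c$. By Lemma~\ref{lem:mather} below, $\Lambda^\alpha w$ is well defined and continuous on the projected Mather set for every $w\in\Sub$. We may thus set
\begin{equation}\label{eq:J}
J(w)=\max_{\mu\in\Mm}\int\Lambda^\alpha w(x)\,d\mu(x,\xi),\qquad w\in\Sub .
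\end{equation}

\begin{theorem}\label{thm:selection}
Let $d\ge1$, $\alpha\in(0,2)$, and let $H$ be a Tonelli Hamiltonian. The functional $J$ has a unique minimizer $u_*\in\Sub$ with $u_*(0)=0$, and $u_*$ is a viscosity solution of \eqref{eq:cell}. As $\eps\downarrow0$,
\[
u^\eps\to u_*\ \text{ uniformly},\qquad Du^\eps\to Du_*\ \text{ in }L^q(\T^d)\ \text{ for every }q\in[1,\infty),
\]
and
\begin{equation}\label{eq:c-expansion}
c_\eps=c+\eps J(u_*)+o(\eps).
\end{equation}
\end{theorem}

The proof requires control of the viscous error to order $o(\eps)$. We obtain it by studying the Cauchy problem
\begin{equation}\label{eq:cauchy}
v^\eps_t+\eps\Lambda^\alpha v^\eps+H(x,Dv^\eps)=0\quad\text{in }(0,\infty)\times\R^d,\qquad v^\eps(0,\cdot)=g .
\end{equation}
The datum $g$ is bounded and Lipschitz, and it need not be periodic. We put $[g]=\Lip g+\osc g$. For $\eps=0$, the solution is
\begin{equation}\label{eq:lax}
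v(t,x)=\min\Bigl\{g(\gamma(0))+\int_0^tL(\gamma,\dot\gamma)\,ds:\ \gamma(t)=x\Bigr\}.
\end{equation}
We denote by $\Gamma(t,x)$ the set of minimizing curves in \eqref{eq:lax}, and we define
\[
\sigma(t)=
\begin{cases}
t,&\alpha\in(0,1),\\
t\,[1+\log_+(1/t)],&\alpha=1,\\
t^{2-\alpha}+t,&\alpha\in(1,2).
\end{cases}
\]

\begin{theorem}\label{thm:rate}
Let $d$, $\alpha$, and $H$ be as in Theorem~\ref{thm:selection}, and let $g$ be bounded and Lipschitz. Suppose that $v^\eps$ is a viscosity solution of \eqref{eq:cauchy} that is continuous and bounded on $[0,T]\times\R^d$ for each $T>0$. Then
\begin{equation}\label{eq:rate}
\|v^\eps(t,\cdot)-v(t,\cdot)\|_{L^\infty(\R^d)}\le C\eps\,\sigma(t),\qquad t>0,
\end{equation}
where $C$ depends only on $d$, $\alpha$, $H$, and an upper bound for $[g]$. Moreover, for every $t>0$ and every $x\in\R^d$,
\begin{equation}\label{eq:first-order}
\lim_{\eps\downarrow0}\frac{v^\eps(t,x)-v(t,x)}{\eps}
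=-\max_{\gamma\in\Gamma(t,x)}\int_0^t(\Lambda^\alpha v)(s,\gamma(s))\,ds,
\end{equation}
and the integrals converge absolutely.
\end{theorem}

We do not assume that $g$ is semiconcave, and we use no regularity of $v^\eps$ beyond continuity. Existence and uniqueness for \eqref{eq:cauchy} are classical when, for example, $|D_xH|\le C(1+|p|)$; see \cite{DI}.

\begin{remark}\label{rem:optimal}
Both factors in \eqref{eq:rate} are optimal for $t\le1$. Indeed, for $H=|p|^2/2$ and $g(x)=\min\{|x|,1\}$, there is $c_0>0$ such that
\[
\lim_{\eps\downarrow0}\frac{v^\eps(t,0)-v(t,0)}{\eps}\ge c_0\,\sigma(t),\qquad 0<t\le1 .
\]
\end{remark}

\begin{remark}\label{rem:scaling}
Let $\alpha\in(1,2)$ and $H=H(p)$. If $v^1$ solves the equation with $\eps=1$, then $\ell v^1(t/\ell,x/\ell)$ solves it with $\eps=\ell^{\alpha-1}$. This scaling preserves Lipschitz constants, and $\ell(t/\ell)^{2-\alpha}=\eps t^{2-\alpha}$. Thus the leading term of \eqref{eq:rate} for small times is scale invariant.
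\end{remark}

\subsection{Relation to earlier work}

For the Laplacian, the selection problem goes back to Jauslin, Kreiss, and Moser~\cite{JKM}, who studied the forced Burgers equation. Bessi~\cite{Bessi} and Anantharaman, Iturriaga, Padilla, and S\'anchez-Morgado~\cite{AIPS} identified the limit under hyperbolicity and nondegeneracy assumptions on the Aubry set. Some assumption is needed in that case: Liu, Tran, and Yu~\cite{LTY} have announced a one-dimensional mechanical example in which the limit does not exist. Theorem~\ref{thm:selection} shows that no such example exists for any order $\alpha<2$. We know of no earlier convergence result for \eqref{eq:ergodic} when \eqref{eq:cell} has more than one normalized solution.

\smallskip
The closest theorem of the same generality concerns a different approximation. Davini, Fathi, Iturriaga, and Zavidovique~\cite{DFIZ} proved that the solutions of $\lambda u+H(x,Du)=c$ converge as $\lambda\downarrow0$, and they characterized the limit through Mather measures. We borrow from them the plan of testing with Mather measures and of building such measures from optimal curves. The discount term is of order zero. Our perturbation is an unbounded operator, and solutions of \eqref{eq:cell} generally have kinks, where $\Lambda^\alpha u$ is infinite if $\alpha\ge1$. Davini and Ishii~\cite{DIs} treat the vanishing discount limit in the presence of a fixed nonlocal operator, which is again a different limit.

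\smallskip
For the Cauchy problem with Lipschitz data, Droniou and Imbert~\cite{DI} proved that
\begin{equation}\label{eq:DI}
\|v^\eps-v\|_{L^\infty([0,T]\times\R^d)}=
\begin{cases}
O(\eps),&\alpha\in(0,1),\\
O(\eps|\log\eps|),&\alpha=1,\\
O(\eps^{1/\alpha}),&\alpha\in(1,2).
\end{cases}
\end{equation}
These bounds need no convexity, and they are attained when $H=0$. For $\alpha=1$, Goffi~\cite{Goffi} obtained a linear rate in $L^q$, $1<q<\infty$, for semiconcave solutions. For stable operators of order in $(1,2)$, Filho, Pimentel, and Sousa~\cite{FPS} recently recovered the uniform rate by the nonlinear adjoint method and derived rates in Lebesgue spaces from a critical weak-type estimate. They showed that their rates are optimal in the class of convex Hamiltonians. That class allows degenerate Hessians. Under \eqref{eq:tonelli}, estimate \eqref{eq:rate} improves \eqref{eq:DI} for all $\alpha\in[1,2)$, and \eqref{eq:first-order} adds the exact leading term for all $\alpha\in(0,2)$.

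\smallskip
For the Laplacian, Chaintron and Daudin~\cite{CD1,CD2} and Cirant and Goffi~\cite{CG} showed that uniform convexity improves the classical rate $\sqrt\eps$ to $\eps|\log\eps|$. The logarithm cannot be removed there~\cite{CD1}. See also Qi~\cite{Qi} for degenerate diffusions. Those proofs use entropy or adjoint estimates for second-order equations, whereas ours uses only the maximum principle.

\subsection{Approach and further estimates}

Our starting point is the work of Phan and Stefanov~\cite{PS} on rarefaction waves for $U_t+\Lambda^\alpha U+UU_x=0$ with $\alpha\in(1,2)$. They compare the solution with a rarefaction profile and treat $\Lambda^\alpha$ of that profile as a residual. They estimate the residual at its scale-invariant size and integrate it in time, and they reach the supremum norm through Oleinik's bound $U_x\le1/t$. In particular, interpolation between first and second derivatives gives them a residual of size $t^{1-\alpha}$ in $L^1$, and hence an error of size $t^{2-\alpha}$.

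\smallskip
We carry this mechanism to the level of primitives, where it works in any dimension and for arbitrary data. Oleinik's bound becomes $D^2W\le C/t$. Together with $|DW|\le C$, it yields the one-sided residual estimate
\begin{equation}\label{eq:intro-residual}
\Lambda^\alpha W(t,\cdot)\ge-Ct^{1-\alpha},\qquad 0<t\le1,\quad\alpha\in(1,2),
\end{equation}
whose right side is integrable in time precisely because $\alpha<2$. The truncation estimates of \cite{PS} rely on the conservation form, and we replace them by the maximum principle.

\smallskip
A one-sided residual estimate gives only one side of \eqref{eq:rate}, and the opposite estimate fails at shocks. We therefore use a second profile, which solves the inviscid equation backward from the final time. It is semiconvex, so its residual satisfies the opposite inequality. Pairing the two Lax--Oleinik evolutions is a standard device of weak KAM theory~\cite{Fathi,Bernard}, and a semiconvex regularization also appears in \cite{CD1}.

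\smallskip
The same argument shows that jumps of length at most $r$ contribute only $\eps\,o(1)$ as $r\downarrow0$. The remaining jumps form a bounded operator, which we absorb into the Lagrangian as a potential. This gives \eqref{eq:first-order}. It also allows us to apply the nonlocal strong maximum principle on the Mather set, which identifies the limit in \eqref{eq:ergodic}. That last step has no counterpart for the Laplacian, and it gives the following quantitative form of uniqueness.

\begin{remark}\label{rem:sharp-min}
There is $c_1=c_1(d,\alpha)>0$ such that, for all $w\in\Sub$,
\[
J(w)\ge J(u_*)+c_1\int_{\T^d}\bigl(u_*-w-\min(u_*-w)\bigr)\,dx .
\]
\end{remark}

We do not obtain a rate for the convergence $u^\eps\to u_*$.

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the existence theory for \eqref{eq:ergodic}, the bounds for the two profiles, and the residual estimate. Section~\ref{sec:proofs} proves the two theorems and Remarks~\ref{rem:optimal} and~\ref{rem:sharp-min}. Section~\ref{sec:applications} applies them to mechanical Hamiltonians and to the fractional Burgers equation.

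\section{Preliminary analysis and estimates}\label{sec:prelim}

\subsection{Viscosity solutions and existence}

We write
\[
\Delta_hw(x)=w(x+h)+w(x-h)-2w(x),\qquad
\Lambda^\alpha w(x)=-\int_{\R^d}\Delta_hw(x)\,d\nu(h),
\]
where $d\nu=c_{d,\alpha}|h|^{-d-\alpha}dh$ and $c_{d,\alpha}>0$ is the normalizing constant. The operators $\Lambda_{\le r}$ and $\Lambda_{>r}$ are obtained by restricting the integral to $|h|\le r$ and to $|h|>r$. For each $r>0$, the operator $\Lambda_{>r}$ is bounded on $L^\infty(\R^d)$. We set $\Lambda_{>\infty}=0$.

\smallskip
We use the standard definition of viscosity solutions \cite{BI}. A bounded continuous function $v^\eps$ is a subsolution of the equation in \eqref{eq:cauchy} if the following holds. Whenever $\varphi$ is $C^{1,2}$ near an interior point $(t,x)$ and $v^\eps-\varphi$ has a local maximum there,
\begin{equation}\label{eq:visc}
\varphi_t+H(x,D\varphi)+\eps\Lambda_{\le\rho}\varphi+\eps\Lambda_{>\rho}v^\eps\le0\quad\text{at }(t,x)
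\end{equation}
for all small $\rho>0$. Supersolutions are defined with local minima and the reverse inequality. Note that $\Lambda_{\le\rho}\varphi(t,x)\to0$ as $\rho\downarrow0$. A continuous periodic function $u^\eps$ solves the equation in \eqref{eq:ergodic} exactly when $u^\eps-c_\eps t$ solves the equation in \eqref{eq:cauchy}.

\smallskip
The next result follows from standard arguments. We include them because \eqref{eq:tonelli} imposes no growth bound on $H$.

\begin{theorem}\label{thm:existence}
There are $\eps_0,R,C>0$ such that, for $0<\eps\le\eps_0$, problem \eqref{eq:ergodic} has a unique solution $(u^\eps,c_\eps)\in C(\T^d)\times\R$. It satisfies $\Lip u^\eps\le R$ and $D^2u^\eps\le CI$, and the equation also holds in the sense of distributions.
\end{theorem}

\begin{proof}
Let $h_0=\max_x|H(x,0)|$, and choose $R$ so that $H>h_0+1$ for $|p|\ge R$. For $K$ large, the function $Q(p)=K(|p|^2-(R+1)^2)$ satisfies $Q<H-1$ for $|p|\le R$ and $Q>H+1$ for $R+2\le|p|\le R+5$. Let $\chi$ be smooth and convex, with $\chi(s)=s_+$ for $|s|\ge1$. On $\{|p|\le R+4\}$ we set
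\[
\widehat H=H+\chi(Q-H).
\]
On this set, $D_p^2\widehat H$ is positive definite and $\widehat H\ge H$. Also, $\widehat H=H$ for $|p|\le R$ and $\widehat H=Q$ for $|p|\ge R+2$. We extend $\widehat H$ smoothly to $|p|\ge R+4$ as a function of $p$ alone that is constant for large $|p|$.

Let $H_\delta$ be a mollification of $\widehat H$ at scale $\delta<1/2$. It is independent of $x$ for $|p|\ge R+3$. On $\{|p|\le R+3\}$, it is bounded in $C^2$ and uniformly convex in $p$, uniformly in $\delta$. Since $H_\delta$ is bounded and smooth, Schauder's fixed point theorem and elliptic regularity give a smooth solution of
\begin{equation}\label{eq:regularized}
\delta y-\delta\Delta y+\eps\Lambda^\alpha y+H_\delta(x,Dy)=0\quad\text{in }\T^d .
\end{equation}
By the maximum principle, $|\delta y|\le h_0+o(1)$ as $\delta\downarrow0$.

We differentiate \eqref{eq:regularized} in a unit direction $e$ and maximize $y_e$ over $x$ and $e$. At the maximum, $y_e=\max|Dy|$ and $\delta y_e+e\cdot D_xH_\delta(x,Dy)\le0$. Hence $|Dy|<R+3$ everywhere. Differentiating again, we find that, at a positive maximum of $y_{ee}$,
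\[
D_p^2H_\delta\,Dy_e\cdot Dy_e\le C(1+|Dy_e|).
\]
Thus $y_{ee}\le|Dy_e|\le C$ at that point, with $C$ independent of $\eps$ and $\delta$. It follows that $\Delta y\le C$ and $\Delta_hy\le C\min\{|h|^2,1\}$, so $\Lambda^\alpha y\ge-C$. Returning to \eqref{eq:regularized}, we obtain
\[
H(x,Dy)\le\widehat H(x,Dy)\le h_0+C\eps+o(1).
\]
If $C\eps_0\le1/2$ and $\delta$ is small, this forces $|Dy|<R$.

Along a sequence $\delta\downarrow0$, the functions $y-y(0)$ converge uniformly to some $u^\eps$, and $-\delta y$ converges to a constant $c_\eps$. By semiconcavity, the gradients converge almost everywhere. The limit solves \eqref{eq:ergodic} in the viscosity sense, by stability \cite{BI}, and in the sense of distributions.

\smallskip
For uniqueness, let $(\tilde u,\tilde c)$ be another solution. Let $(x,x')$ maximize $\tilde u(x)-u^\eps(x')-|x-x'|^2/(2\theta)$. Then $p=(x-x')/\theta$ satisfies $|p|\le R$, and $\Delta_h\tilde u(x)\le\Delta_hu^\eps(x')$ for every $h$. We subtract the two viscosity inequalities, discard the nonnegative contribution of $\rho<|h|\le1$, and let $\rho\downarrow0$. This gives
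\[
H(x,p)-H(x',p)+\eps\bigl[\Lambda_{>1}\tilde u(x)-\Lambda_{>1}u^\eps(x')\bigr]\le\tilde c-c_\eps .
\]
Letting $\theta\downarrow0$, we find a maximum point $x_0$ of $\tilde u-u^\eps$ at which
\[
0\le\eps\Lambda_{>1}(\tilde u-u^\eps)(x_0)\le\tilde c-c_\eps .
\]
Exchanging the two solutions gives $c_\eps\ge\tilde c$. Hence $\tilde c=c_\eps$ and $\Lambda_{>1}(\tilde u-u^\eps)(x_0)=0$. By periodicity, $\tilde u-u^\eps$ is constant, and the normalization makes it zero.
\end{proof}

\subsection{The comparison profiles}

Fix $T>0$. We call $V\in C^2([0,T]\times\R^d)$ \emph{admissible} if $V$ and its derivatives of order at most two are bounded by $1$. We set
\[
\A^V_{a,b}(\gamma)=\int_a^b\bigl[L(\gamma,\dot\gamma)-V(s,\gamma)\bigr]\,ds .
\]
For a bounded Lipschitz function $g$, we define the profiles
\begin{equation}\label{eq:profiles}
\begin{aligned}
W^-(t,x)&=\inf\bigl\{g(\gamma(0))+\A^V_{0,t}(\gamma):\ \gamma(t)=x\bigr\},\\
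W^+(t,x)&=\sup\bigl\{g(\gamma(T))-\A^V_{t,T}(\gamma):\ \gamma(t)=x\bigr\},
\end{aligned}
\end{equation}
where the curves are absolutely continuous. We write $S^V_tg=W^-(t,\cdot)$ and $S_t=S^0_t$, so that \eqref{eq:lax} reads $v(t,\cdot)=S_tg$. Finally, let
\[
m(t,h)=\min\Bigl\{\frac{|h|^2}{\min\{t,1\}},\,|h|,\,1\Bigr\}.
\]
The following properties are classical \cite{CS,Fathi}. We give the proof in order to track the constants.

\begin{lemma}\label{lem:profiles}
Let $V$ be admissible and let $[g]\le M$. The following statements hold with a constant $C$ depending only on $d$, $H$, $M$, and $T$. If $V$ is periodic in $x$ and independent of $t$, then $C$ is independent of $T$.
\begin{itemize}
\item[\textup{(i)}] Optimal curves in \eqref{eq:profiles} exist, are $C^2$, and satisfy $|\dot\gamma|\le C$.
\item[\textup{(ii)}] The functions $W^\pm$ are bounded and Lipschitz on $[0,T]\times\R^d$, and $[W^\pm(t,\cdot)]\le C$.
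\item[\textup{(iii)}] At each $(t,x)\in(0,T)\times\R^d$, the function $W^-$ is touched from above, and $W^+$ from below, by a function $\varphi$ that is $C^{1,2}$ near $(t,x)$ and satisfies
\[
\varphi_t+H(x,D\varphi)+V=0,\qquad|D\varphi|\le C\quad\text{at }(t,x).
\]
\item[\textup{(iv)}] For all $x,h\in\R^d$, and for $t\in(0,T]$ and $t\in[0,T)$ respectively,
\begin{equation}\label{eq:oleinik}
\Delta_hW^-(t,x)\le C\,m(t,h),\qquad\Delta_hW^+(t,x)\ge-C\,m(T-t,h).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function $-W^+(T-t,x)$ is the profile $W^-$ for the datum $-g$, the Hamiltonian $H(x,-p)$, and the potential $V(T-t,x)$. It therefore suffices to consider $W^-$.

Along Euler--Lagrange orbits of $L-V$, the energy $H(\gamma,D_\xi L(\gamma,\dot\gamma))+V(s,\gamma)$ has derivative $V_t(s,\gamma)$. Thus the flow is complete, and by Tonelli's theorem minimizers exist and are $C^2$ orbits \cite{Mather,Fathi}. Let $\gamma$ be a minimizer for $W^-(t,x)$. Comparison with the constant curve gives
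\[
\int_0^tL(\gamma,\dot\gamma)\,ds\le M\int_0^t|\dot\gamma|\,ds+Ct .
\]
Since $L\ge(M+1)|\xi|-C$, we have $|\dot\gamma|\le C$ at some time. The energy varies by at most $T$, and it is constant if $V_t=0$. This proves (i).

Let $\tau=\min\{t,1\}$. For $(t',x')$ near $(t,x)$, we extend $\gamma$ past $t$ as a $C^2$ curve if necessary and set
\[
\gamma_{t',x'}(s)=\gamma(s)+\frac{(s-t+\tau)_+}{t'-t+\tau}\,\bigl(x'-\gamma(t')\bigr),\qquad
\varphi(t',x')=g(\gamma(0))+\A^V_{0,t'}(\gamma_{t',x'}).
\]
Then $\varphi$ is $C^{1,2}$ and $\varphi\ge W^-$, with equality at $(t,x)$. The Euler--Lagrange equation gives $D\varphi(t,x)=D_\xi L(x,\dot\gamma(t))$. Differentiating $\varphi(t',\gamma(t'))$ at $t'=t$, we obtain $\varphi_t+D\varphi\cdot\dot\gamma=L-V$ at $(t,x)$. These two identities prove (iii).

Now take $t'=t$ and $x'=x+h$ with $|h|\le\tau$. The curve is changed only on an interval of length $\tau$, where its position and velocity change by at most $|h|/\tau\le1$. By Taylor's formula,
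\begin{equation}\label{eq:taylor}
W^-(t,x+h)-W^-(t,x)-D\varphi(t,x)\cdot h\le C|h|^2/\tau,\qquad|h|\le\tau .
\end{equation}
Since $x$ is arbitrary, $\Lip W^-(t,\cdot)\le C$. Lipschitz continuity in time follows from (i) and dynamic programming.

If $V$ is periodic, then $S^V_t0$ is periodic and Lipschitz, so $\osc S^V_tg\le\osc g+C$. In general, replacing $V$ by $0$ changes $W^-$ by at most $T$. This proves (ii). Finally, \eqref{eq:oleinik} follows from \eqref{eq:taylor} for $|h|\le\tau$ and from (ii) for $|h|>\tau$.
\end{proof}

\subsection{Interpolation inequalities}

For $r\in(0,\infty]$ and $t>0$, we set
\[
\omega_r(t)=\int_{|h|\le r}m(t,h)\,d\nu(h).
\]
By \eqref{eq:oleinik}, the function $\omega_r$ controls one side of the residual $\Lambda_{\le r}W^\pm$. The next lemma is thus a one-sided form of the fractional interpolation inequality used in \cite{PS}, and it contains \eqref{eq:intro-residual}.

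\begin{lemma}\label{lem:omega}
The function $\omega_r$ is continuous on $(0,\infty)$, and, with $C=C(d,\alpha)$,
\begin{equation}\label{eq:omega}
C^{-1}\sigma(t)\le\int_0^t\omega_\infty(s)\,ds\le C\sigma(t),\qquad
\omega_r(t)\le\frac{Cr^{2-\alpha}}{\min\{t,1\}} .
\end{equation}
Consequently,
\begin{equation}\label{eq:omega-limits}
\lim_{r\downarrow0}\int_0^T\omega_r(s)\,ds=0\ \text{ for each }T>0,\qquad
\lim_{T\to\infty}\frac1T\int_0^T\omega_r(s)\,ds\le Cr^{2-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\min\{t,1\}$. In polar coordinates, $\omega_\infty(t)$ is a constant multiple of
\[
\frac1\tau\int_0^\tau\rho^{1-\alpha}\,d\rho+\int_\tau^1\rho^{-\alpha}\,d\rho+\int_1^\infty\rho^{-1-\alpha}\,d\rho .
\]
This is comparable to $1$, to $1+\log(1/\tau)$, or to $\tau^{1-\alpha}$, according as $\alpha<1$, $\alpha=1$, or $\alpha>1$. Integration gives the first estimate in \eqref{eq:omega}. The second follows from $m\le|h|^2/\tau$. Continuity and the first limit in \eqref{eq:omega-limits} follow by dominated convergence. The second limit holds because $\omega_r(t)=\omega_r(1)$ for $t\ge1$.
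\end{proof}

\subsection{Residual and critical estimates}

The following proposition is the central estimate of the paper. It compares a viscous solution with an inviscid one whose potential accounts for the large jumps.

\begin{proposition}\label{prop:key}
Let $v^\eps$ be a bounded continuous solution of \eqref{eq:cauchy} on $[0,T]\times\R^d$, with $[g]\le M$. Let $V$ be admissible, let $r\in(0,\infty]$, and set
\[
E=\sup_{[0,T]\times\R^d}\bigl|\eps\Lambda_{>r}v^\eps-V\bigr| .
\]
Then
\begin{equation}\label{eq:key}
\|v^\eps(T,\cdot)-S^V_Tg\|_{L^\infty(\R^d)}\le ET+C\eps\int_0^T\omega_r(s)\,ds .
\end{equation}
The constant $C$ depends only on $d$, $H$, $M$, and $T$. It is independent of $T$ if $V$ is periodic in $x$ and independent of $t$.
\end{proposition}

\begin{proof}
Let $W^-$ be the profile with initial datum $g$, and let $W^+$ be the profile with terminal datum $W^-(T,\cdot)$. By the definitions,
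\begin{equation}\label{eq:order}
W^+(T,\cdot)=W^-(T,\cdot)=S^V_Tg,\qquad W^+(0,\cdot)\le g .
\end{equation}
By Lemma~\ref{lem:profiles}(ii), both profiles satisfy \eqref{eq:oleinik} with a constant $C_0$ that has the stated dependence. We localize with $\psi(x)=\log(2+|x|^2)$. Its gradient is bounded, and $|\Delta_h\psi|\le C\min\{|h|^2,\log(2+|h|)\}$. Hence $\sup_x\int|\Delta_h\psi(x)|\,d\nu(h)<\infty$.

\smallskip
\noindent{\bf Step 1}: The upper bound. Let $b(t)=\int_0^t[E+C_0\eps\omega_r(s)]\,ds$. For $\theta>0$ and $\beta\in(0,1)$, the function
\begin{equation}\label{eq:aux-upper}
v^\eps-W^--b(t)-\beta\psi(x)-\frac{\theta}{T-t}
\end{equation}
attains its maximum over $[0,T)\times\R^d$ at some point $(t,x)$. Suppose that $t>0$. Maximality in $x$ gives
\[
\Delta_hv^\eps(t,x)\le C_0\,m(t,h)+\beta\Delta_h\psi(x)\quad\text{for all }h .
\]
Therefore, for every $\rho<r$,
\[
\Lambda_{>\rho}v^\eps(t,x)\ge\Lambda_{>r}v^\eps(t,x)-C_0\omega_r(t)-C\beta .
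\]
Let $\varphi$ touch $W^-$ from above at $(t,x)$, as in Lemma~\ref{lem:profiles}(iii). Then $\varphi+b+\beta\psi+\theta/(T-t)$ is a valid test function in \eqref{eq:visc}. Letting $\rho\downarrow0$, we obtain, at $(t,x)$,
\[
\varphi_t+b'+\frac{\theta}{T^2}+H(x,D\varphi+\beta D\psi)+\eps\Lambda_{>r}v^\eps-C_0\eps\omega_r(t)-C\eps\beta\le0 .
\]
We have $\varphi_t+H(x,D\varphi)=-V$ and $|D\varphi|\le C$. By the choice of $b$ and $E$, the last inequality gives $\theta/T^2\le C(1+\eps)\beta$. This is false when $\beta$ is small relative to $\theta$.

For such $\beta$, the maximum is attained at $t=0$, and so \eqref{eq:aux-upper} is nonpositive. We let $\beta\downarrow0$, then $\theta\downarrow0$, and then $t\uparrow T$. This yields $v^\eps(T,\cdot)\le S^V_Tg+b(T)$.

\smallskip
\noindent{\bf Step 2}: The lower bound. Let $\tilde b(t)=\int_0^t[E+C_0\eps\omega_r(T-s)]\,ds$, and let $(t,x)$ minimize
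\begin{equation}\label{eq:aux-lower}
v^\eps-W^++\tilde b(t)+\beta\psi(x)+\frac{\theta}{T-t}
\end{equation}
over $[0,T)\times\R^d$. Suppose that $t>0$. Now $\Delta_hv^\eps(t,x)\ge-C_0m(T-t,h)-\beta\Delta_h\psi(x)$, so that
\[
\Lambda_{>\rho}v^\eps(t,x)\le\Lambda_{>r}v^\eps(t,x)+C_0\omega_r(T-t)+C\beta .
\]
Let $\varphi$ touch $W^+$ from below at $(t,x)$. The supersolution inequality for the test function $\varphi-\tilde b-\beta\psi-\theta/(T-t)$ gives
\[
0\le-V-\tilde b'-\frac{\theta}{T^2}+\eps\Lambda_{>r}v^\eps+C_0\eps\omega_r(T-t)+C(1+\eps)\beta
\le-\frac{\theta}{T^2}+C(1+\eps)\beta .
\]
This is again false for small $\beta$. Hence the minimum is attained at $t=0$, and \eqref{eq:aux-lower} is nonnegative by \eqref{eq:order}. Passing to the same limits, we obtain $v^\eps(T,\cdot)\ge S^V_Tg-\tilde b(T)$. Since $\tilde b(T)=b(T)$, this proves \eqref{eq:key}.
\end{proof}

We next recall the facts of weak KAM theory that we use; see \cite{Fathi,Mather}.
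\begin{itemize}
\item[(K1)] The functions in $\Sub$ have a common Lipschitz constant. They are exactly the periodic functions $w$ such that
\begin{equation}\label{eq:dominated}
w(\gamma(b))-w(\gamma(a))\le\int_a^b\bigl[L(\gamma,\dot\gamma)+c\bigr]\,ds
\end{equation}
for every absolutely continuous curve $\gamma$. If equality holds, $\gamma$ is called $w$-\emph{calibrated}. Its restrictions to subintervals are then $w$-calibrated, and it is an Euler--Lagrange orbit.
\item[(K2)] A continuous periodic function $u$ solves \eqref{eq:cell} if and only if $S_tu=u-ct$ for all $t\ge0$. Such functions exist and belong to $\Sub$.
\item[(K3)] The set $\Mm$ is nonempty and weakly compact. The closure of the union of the supports of its elements is compact and invariant. Every orbit in this closure is $w$-calibrated, on every interval, for every $w\in\Sub$.
\end{itemize}
The projection of this closure to $\T^d$ is the projected Mather set $\Ms$.

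\begin{lemma}\label{lem:mather}
For $w\in\Sub$ and $x\in\Ms$, we have $|\Delta_hw(x)|\le C\min\{|h|^2,1\}$. Consequently, $\Lambda^\alpha w$ is well defined and continuous on $\Ms$, and
\begin{equation}\label{eq:mather-tail}
\sup_{\Ms}|\Lambda^\alpha w-\Lambda_{>r}w|\le Cr^{2-\alpha},\qquad r>0 .
\end{equation}
\end{lemma}

\begin{proof}
We take $T=1$, $V=0$, and $g=w$ in \eqref{eq:profiles}. By \eqref{eq:dominated},
\[
W^+(0,\cdot)-c\le w\le W^-(1,\cdot)+c .
\]
By (K3), both inequalities are equalities at $x$. Hence $\Delta_hW^+(0,x)\le\Delta_hw(x)\le\Delta_hW^-(1,x)$, and \eqref{eq:oleinik} gives the bound. Integration over $|h|\le r$ gives \eqref{eq:mather-tail}. Continuity follows because each $\Lambda_{>r}w$ is continuous.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

We begin with the Cauchy problem.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We apply Proposition~\ref{prop:key} with $r=\infty$ and $V=0$. Then $E=0$ and the constant is independent of $T$. By \eqref{eq:omega}, we obtain \eqref{eq:rate}.

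\smallskip
To prove \eqref{eq:first-order}, we fix $(T,x)$ and write $\Gamma=\Gamma(T,x)$. By Lemma~\ref{lem:profiles}(i) and lower semicontinuity of the action, $\Gamma$ is compact for uniform convergence. Let $W^+$ be the profile with $V=0$ and terminal datum $v(T,\cdot)$. By dynamic programming, $W^+\le v$, with equality along every $\gamma\in\Gamma$. Applying \eqref{eq:oleinik} to $v$ and to $W^+$, we find
\[
-C\,m(T-s,h)\le\Delta_hv(s,\gamma(s))\le C\,m(s,h),\qquad0<s<T .
\]
Hence
\[
I(\gamma)=\int_0^T(\Lambda^\alpha v)(s,\gamma(s))\,ds
\]
converges absolutely, and
\begin{equation}\label{eq:I-tail}
\Bigl|I(\gamma)-\int_0^T(\Lambda_{>r}v)(s,\gamma(s))\,ds\Bigr|\le C\int_0^T\omega_r(s)\,ds,\qquad\gamma\in\Gamma .
\end{equation}
By \eqref{eq:omega-limits}, the functional $I$ is a uniform limit of continuous functionals on $\Gamma$. It therefore attains its maximum.

\smallskip
Fix $r,\eta>0$. Since $\Lambda_{>r}v$ is bounded and Lipschitz on $[0,T]\times\R^d$, there is a smooth function $f$ with bounded derivatives such that $|f-\Lambda_{>r}v|\le\eta$. For small $\eps$, the potential $V=\eps f$ is admissible, and $E\le2\eta\eps$ by \eqref{eq:rate}. Proposition~\ref{prop:key} gives
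\begin{equation}\label{eq:near-potential}
|v^\eps(T,x)-S^{\eps f}_Tg(x)|\le\eps\Bigl(2\eta T+C\int_0^T\omega_r\,ds\Bigr),
\end{equation}
with $C$ independent of $r$, $\eta$, and $f$. We claim that
\begin{equation}\label{eq:envelope}
\lim_{\eps\downarrow0}\frac{S^{\eps f}_Tg(x)-v(T,x)}{\eps}=-\max_{\gamma\in\Gamma}\int_0^Tf(s,\gamma(s))\,ds .
\end{equation}
Using the curves of $\Gamma$ as competitors gives the upper bound. For the lower bound, let $\gamma_\eps$ be optimal for $S^{\eps f}_Tg(x)$. Then
\[
S^{\eps f}_Tg(x)\ge v(T,x)-\eps\int_0^Tf(s,\gamma_\eps(s))\,ds .
\]
The curves $\gamma_\eps$ are uniformly Lipschitz, and their unperturbed costs tend to $v(T,x)$. By lower semicontinuity, all their limit points belong to $\Gamma$. This proves \eqref{eq:envelope}.

Combining \eqref{eq:I-tail}, \eqref{eq:near-potential}, and \eqref{eq:envelope}, we obtain
\[
\limsup_{\eps\downarrow0}\Bigl|\frac{v^\eps(T,x)-v(T,x)}{\eps}+\max_\Gamma I\Bigr|\le3\eta T+C\int_0^T\omega_r\,ds .
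\]
We let $\eta\downarrow0$ and $r\downarrow0$ to conclude.
\end{proof}

We now turn to the ergodic problem. Applying \eqref{eq:rate} to $u^\eps-c_\eps t$ and using Theorem~\ref{thm:existence}, we have
\begin{equation}\label{eq:almost-fixed}
\|u^\eps-c_\eps t-S_tu^\eps\|_{L^\infty}\le C\eps\sigma(t),\qquad t>0,
\end{equation}
with $C$ independent of $\eps\le\eps_0$. Since $S_t$ is nonexpansive in $L^\infty$, property (K2) shows that $S_tu^\eps+ct$ is bounded in $t$. Dividing \eqref{eq:almost-fixed} by $t$ and letting $t\to\infty$, we find that
\[
\kappa_\eps=\frac{c_\eps-c}{\eps}
\]
is bounded. Thus every sequence $\eps\downarrow0$ has a subsequence along which
\begin{equation}\label{eq:subsequence}
u^\eps\to u\ \text{ uniformly},\qquad\kappa_\eps\to\kappa\in\R .
\end{equation}
By \eqref{eq:almost-fixed} and (K2), the limit $u$ solves \eqref{eq:cell}.

\begin{lemma}\label{lem:limit}
Let $(u,\kappa)$ be a limit as in \eqref{eq:subsequence}.
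\begin{itemize}
\item[\textup{(i)}] For every $\mu\in\Mm$, we have $\int\Lambda^\alpha u\,d\mu\le\kappa$.
\item[\textup{(ii)}] Let $w\in\Sub$, and let $N\subset\T^d$ be the set of minimum points of $u-w$. There is $\mu\in\Mm$, supported in $N\times\R^d$, such that $\int\Lambda^\alpha u\,d\mu\ge\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout the proof, $\eps$ runs along the subsequence. Fix $r,\eta>0$, and choose $f\in C^\infty(\T^d)$ with $|f-\Lambda_{>r}u|\le\eta$. For small $\eps$, the potential $\eps f$ is admissible and $|\Lambda_{>r}u^\eps-f|\le2\eta$. Applying Proposition~\ref{prop:key} to $u^\eps-c_\eps t$, we obtain
\begin{equation}\label{eq:key-ergodic}
\|u^\eps-c_\eps T-S^{\eps f}_Tu^\eps\|_{L^\infty}\le\eps B(T),\qquad
B(T)=2\eta T+C\int_0^T\omega_r\,ds .
\end{equation}
The potential is periodic and independent of time, and $\Lip u^\eps\le R$. Hence $C$ is independent of $T$, $r$, $\eta$, $f$, and $\eps$. By \eqref{eq:mather-tail}, we also have
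\begin{equation}\label{eq:f-close}
\sup_\Ms|f-\Lambda^\alpha u|\le\eta+Cr^{2-\alpha}.
\end{equation}

\smallskip
\noindent{\bf Step 1}: Proof of (i). By \eqref{eq:key-ergodic} with $T=1$, every curve $\gamma$ satisfies
\[
u^\eps(\gamma(1))-c_\eps\le u^\eps(\gamma(0))+\int_0^1\bigl[L(\gamma,\dot\gamma)-\eps f(\gamma)\bigr]\,ds+\eps B(1).
\]
We take for $\gamma$ the orbit starting from $(x,\xi)$ and integrate with respect to $\mu$. By invariance, the two terms containing $u^\eps$ cancel, and we are left with
\[
-c_\eps\le-c-\eps\int f\,d\mu+\eps B(1).
\]
Letting $\eps\downarrow0$ gives $\int f\,d\mu\le\kappa+B(1)$. We then use \eqref{eq:f-close} and \eqref{eq:omega-limits} and let $\eta,r\downarrow0$. This proves (i).

\smallskip
\noindent{\bf Step 2}: A calibrated curve in $N$. Fix $T\ge1$. Let $x_\eps$ be a minimum point of $u^\eps-w$, and let $\gamma_\eps$ be optimal for $S^{\eps f}_Tu^\eps(x_\eps)$. The lower bound in \eqref{eq:key-ergodic} reads
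\[
u^\eps(x_\eps)-c_\eps T\ge u^\eps(\gamma_\eps(0))+\int_0^T\bigl[L(\gamma_\eps,\dot\gamma_\eps)-\eps f(\gamma_\eps)\bigr]\,ds-\eps B(T).
\]
Since $\gamma_\eps(T)=x_\eps$, we can rewrite it as
\begin{equation}\label{eq:defects}
X_\eps+Y_\eps+\eps\kappa_\eps T\le\eps\int_0^Tf(\gamma_\eps)\,ds+\eps B(T),
\end{equation}
where
\[
\begin{aligned}
X_\eps&=(u^\eps-w)(\gamma_\eps(0))-\min(u^\eps-w)\ge0,\\
Y_\eps&=\int_0^T\bigl[L(\gamma_\eps,\dot\gamma_\eps)+c\bigr]\,ds-w(\gamma_\eps(T))+w(\gamma_\eps(0))\ge0 .
\end{aligned}
\]
In particular, $X_\eps\to0$ and $Y_\eps\to0$. By Lemma~\ref{lem:profiles}(i), a subsequence of $\gamma_\eps$ converges uniformly on the torus to a curve $\gamma^T$ whose speed is bounded independently of $T$. From $X_\eps\to0$, we get $\gamma^T(0)\in N$. From $Y_\eps\to0$ and lower semicontinuity of the action, $\gamma^T$ is $w$-calibrated. Applying \eqref{eq:dominated} to $u$ on $[0,s]$, we deduce that
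\[
(u-w)(\gamma^T(s))\le(u-w)(\gamma^T(0)),\qquad0\le s\le T .
\]
Thus the whole curve $\gamma^T$ lies in $N$. Finally, we discard $X_\eps+Y_\eps$ in \eqref{eq:defects}, divide by $\eps T$, and pass to the limit to obtain
\begin{equation}\label{eq:average}
\frac1T\int_0^Tf(\gamma^T)\,ds\ge\kappa-\frac{B(T)}{T}.
\end{equation}

\smallskip
\noindent{\bf Step 3}: Proof of (ii). Let $\mu_T$ be the image of normalized Lebesgue measure on $[0,T]$ under $s\mapsto(\gamma^T(s),\dot\gamma^T(s))$. These measures are supported in a fixed compact subset of $N\times\R^d$. Let $\mu_{r,\eta}$ be a weak limit point as $T\to\infty$. By (K1), each $\gamma^T$ is an Euler--Lagrange orbit, so $\mu_{r,\eta}$ is invariant. By calibration,
\[
\int L\,d\mu_T=\frac{w(\gamma^T(T))-w(\gamma^T(0))}{T}-c\longrightarrow-c .
\]
Hence $\mu_{r,\eta}\in\Mm$. From \eqref{eq:average}, \eqref{eq:omega-limits}, and \eqref{eq:f-close}, we obtain
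\[
\int\Lambda^\alpha u\,d\mu_{r,\eta}\ge\kappa-3\eta-Cr^{2-\alpha}.
\]
The Mather measures supported in $N\times\R^d$ form a compact set, and $\Lambda^\alpha u$ is continuous on $\Ms$. Any limit point of $\mu_{r,\eta}$ as $r,\eta\downarrow0$ therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection} and Remark~\ref{rem:sharp-min}]
Let $(u,\kappa)$ be a limit as in \eqref{eq:subsequence}, and let $w\in\Sub$. We set $z=u-w-\min(u-w)$, so that $z\ge0$ and $N=\{z=0\}$. For $x\in N\cap\Ms$,
\[
\Lambda^\alpha w(x)-\Lambda^\alpha u(x)=\int_{\R^d}\bigl[z(x+h)+z(x-h)\bigr]\,d\nu(h)\ge c_1\int_{\T^d}z\,dx .
\]
Here $c_1>0$ because the density of $\nu$ is bounded below on the unit cube. We integrate this inequality against the measure of Lemma~\ref{lem:limit}(ii) and obtain
\begin{equation}\label{eq:J-lower}
J(w)\ge\kappa+c_1\int_{\T^d}z\,dx .
\end{equation}
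On the other hand, $J(u)\le\kappa$ by Lemma~\ref{lem:limit}(i). Taking $w=u$ in \eqref{eq:J-lower} shows that $J(u)=\kappa$. Thus $u$ minimizes $J$ on $\Sub$. By \eqref{eq:J-lower}, every other minimizer differs from $u$ by a constant.

Since $u(0)=0$, the pair $(u,\kappa)=(u_*,J(u_*))$ does not depend on the subsequence. This proves the uniform convergence of the whole family and \eqref{eq:c-expansion}, and \eqref{eq:J-lower} is the assertion of Remark~\ref{rem:sharp-min}. Finally, the functions $u^\eps$ are uniformly semiconcave by Theorem~\ref{thm:existence}. Along every sequence $\eps\downarrow0$, their gradients therefore converge to $Du_*$ almost everywhere. They are uniformly bounded, so they converge in $L^q$ for $q<\infty$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:optimal}]
Here $L=|\xi|^2/2$, $g\ge0$, and $g(0)=0$. Hence $v(s,0)=0$, and $\Gamma(t,0)$ contains only the constant curve. For any $y,y'\in\R^d$, either $|y'|\ge|y|/2$ or $|y-y'|\ge|y|/2$. Therefore, for $0<s\le1$,
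\[
v(s,y)=\min_{y'}\Bigl\{g(y')+\frac{|y-y'|^2}{2s}\Bigr\}
\ge\min\Bigl\{\frac{|y|}{2},\,1,\,\frac{|y|^2}{8s}\Bigr\}\ge\frac18\,m(s,y).
\]
It follows that $-\Lambda^\alpha v(s,0)\ge\omega_\infty(s)/4$. The claim now follows from \eqref{eq:first-order} and \eqref{eq:omega}.
\end{proof}

\section{Applications}\label{sec:applications}

We give two applications. The first makes the selection rule explicit for mechanical Hamiltonians. The second concerns the inviscid limit of the fractional Burgers equation, with and without forcing.

\smallskip
Let $H=|p|^2/2+F(x)$, where $F\in C^2(\T^d)$ and $\max F=0$, and let $Z=\{F=0\}$. We denote by $d_F$ the Agmon pseudo-distance, defined by the length element $\sqrt{-2F}\,|dx|$.

\begin{theorem}\label{thm:mechanical}
The functions $u^\eps$ converge to the unique minimizer of $\max_{z\in Z}\Lambda^\alpha w(z)$ among Lipschitz functions with $|Dw|^2\le-2F$ almost everywhere and $w(0)=0$.

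Suppose in addition that $Z=\{z_1,z_2\}$ consists of two points. Set $D=d_F(z_1,z_2)$ and
\[
w_a=\min\{d_F(z_1,\cdot),\ a+d_F(z_2,\cdot)\},\qquad
G(a)=\Lambda^\alpha w_a(z_2)-\Lambda^\alpha w_a(z_1),\qquad|a|\le D .
\]
Then $G$ is continuous and strictly increasing, and the limit is $w_a-w_a(0)$. Here $a$ is the zero of $G$ if there is one, $a=-D$ if $G>0$, and $a=D$ if $G<0$.
\end{theorem}

\begin{proof}
We have $c=0$ and $L=|\xi|^2/2-F\ge0$. Hence $\Mm$ consists of all probability measures on $Z\times\{0\}$, and the first assertion is Theorem~\ref{thm:selection}.

If $Z=\{z_1,z_2\}$, the solutions of \eqref{eq:cell} are, up to constants, the functions $w_a$; see \cite{Fathi}. They satisfy $w_a(z_1)=0$ and $w_a(z_2)=a$. For $a<a'$, we have $0\le w_{a'}-w_a\le a'-a$. The lower bound is attained at $z_1$ and the upper bound at $z_2$. Thus $\Lambda^\alpha w_a(z_1)$ is strictly decreasing in $a$, and $\Lambda^\alpha w_a(z_2)$ is strictly increasing. Both are continuous by \eqref{eq:mather-tail}. Their maximum is therefore smallest at the stated value of $a$.
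\end{proof}

For the Laplacian and nondegenerate maxima, the criterion of \cite{AIPS} involves only the Hessians of $F$ on $Z$. The rule above involves $F$ on the whole torus and requires no nondegeneracy.

\smallskip
We now return to the equation studied in \cite{PS}, with a small viscosity and periodic boundary conditions.

\begin{theorem}\label{thm:burgers}
Let $d=1$ and $\alpha\in(1,2)$.
\begin{itemize}
\item[\textup{(i)}] Let $F\in C^\infty(\T)$ and $P\in\R$. For small $\eps$, the equation
\[
\eps\Lambda^\alpha U^\eps+\tfrac12\bigl((U^\eps)^2\bigr)_x+F'=0,\qquad\int_\T U^\eps\,dx=P,
\]
has a unique bounded weak solution. As $\eps\downarrow0$, it converges in $L^q(\T)$, $q<\infty$, to $P+u_*'$, where $u_*$ is given by Theorem~\ref{thm:selection} for $H=(P+p)^2/2+F(x)$.
\item[\textup{(ii)}] Let $U_0\in L^\infty(\T)$. Let $U^\eps$ be the bounded solution of $U^\eps_t+\eps\Lambda^\alpha U^\eps+U^\eps U^\eps_x=0$ with datum $U_0$, and let $U$ be the entropy solution for $\eps=0$. Then, for $q\in[2,\infty)$ and $t>0$,
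\begin{equation}\label{eq:burgers-rate}
\|U^\eps(t,\cdot)-U(t,\cdot)\|_{L^q(\T)}\le C\bigl[\eps(1+t^{1-\alpha})\bigr]^{1/q},
\end{equation}
where $C$ is independent of $\eps$ and $t$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:existence}, the function $P+(u^\eps)'$ is a bounded weak solution in (i). Conversely, every bounded weak solution is smooth, since each use of the equation gains $\alpha-1$ derivatives in $L^q$-Sobolev spaces. A primitive of $U^\eps-P$ is then a classical solution of \eqref{eq:ergodic}, for some constant on the right side. Uniqueness follows from Theorem~\ref{thm:existence}, and convergence follows from Theorem~\ref{thm:selection}.

\smallskip
In (ii), the solution $U^\eps$ is smooth for $t>0$, is bounded by $\|U_0\|_{L^\infty}$, and attains its datum in $L^1$; see \cite{DGV}. Let $P=\int_\T U_0\,dx$, and let $g$ be a primitive of $U_0-P$. With a suitable time-dependent constant of integration, the primitive $v^\eps$ of $U^\eps-P$ solves \eqref{eq:cauchy} for $H=(P+p)^2/2$. Likewise, $U=P+v_x$.

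Both $U^\eps$ and $U$ satisfy Oleinik's bound $\partial_xU^\eps,\ \partial_xU\le1/t$; for the viscous equation see \cite[Section~3]{PS} and rescale. By periodicity, each has total variation at most $2/t$ on $\T$. Integrating by parts and using \eqref{eq:rate}, we obtain
\[
\|U^\eps(t,\cdot)-U(t,\cdot)\|_{L^2(\T)}^2
\le\frac4t\,\|v^\eps(t,\cdot)-v(t,\cdot)\|_{L^\infty}\le C\eps(1+t^{1-\alpha}).
\]
Interpolation with the uniform bound gives \eqref{eq:burgers-rate}.
\end{proof}

For data of bounded variation, Droniou~\cite{Droniou} proved the rate $\eps^{1/\alpha}$ in $L^1$. Interpolation with the uniform bound then gives $\eps^{1/(\alpha q)}$ in $L^q$. For $q\ge2$, estimate \eqref{eq:burgers-rate} replaces the exponent $1/(\alpha q)$ by $1/q$, and it requires only bounded data.

\end{document}
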